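# Entrance laws for annihilating and branching Brownian motions at every reaction rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammer, Ortgiese and Völlering classified the entrance laws of instantly annihilating Brownian motions. Tribe and Zaboronski extended this to instant coalescence–annihilation. We classify the entrance laws for every reaction rate, every pair reaction $2A\to kA$ with mean offspring below two, and every branching rule $A\to kA$ with finite mean. At finite rate, an extreme entrance law is determined by an initial profile, which may be infinite on a closed set, and by the parities of certain intervals. If pair reactions preserve parity and branching does not, the parity of an infinite cluster survives exactly under an entropy condition of Beurling–Carleson type. We also find the domains of attraction and decide when a Feller compactification represents the entrance laws.

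## 1. Introduction

Fix $\beta\ge0$, $\gamma\in(0,\infty]$ and probability laws $p,q$ on $\mathbb N_0$ with
$$\sum kp_k<\infty,\qquad \sum kq_k<2 .$$
Particles move as independent standard Brownian motions on $\mathbb R$, with two kinds of events.

* Each particle is replaced at rate $\beta$ by $k$ particles, where $k\sim p$.
* Each unordered pair is replaced at rate $\gamma\,dL_t$ by $k$ particles, where $k\sim q$ and $L_t=\int_0^t\delta(B_s-B'_s)\,ds$ is the pair's intersection local time.

Offspring are born at the site of the event. Annihilation is $q_0=1$ and coalescence is $q_1=1$. The value $\gamma=\infty$ means instant reaction (Section 9).

Let $\mathcal N$ be the space of locally finite counting measures, with the vague topology. For $\gamma<\infty$, finite systems do not explode [HS, Proposition 1.1]. For $\nu\in\mathcal N$, the kernel $P_t(\nu,\cdot)$ is the weak limit of the laws started from $\nu|_{[-n,n]}$; Proposition 5.2 shows that it exists. An *entrance law* is a family $(Q_t)_{t>0}$ of probability measures with $Q_sP_{t-s}=Q_t$.

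**Best previous results.**

* For $\gamma=\infty$, $\beta=0$, $q_0=1$, the main theorem of [HOV] identifies entrance laws with probability measures on the space of measurable $u:\mathbb R\to[0,1]$, modulo null sets and $u\sim1-u$. It also gives a Feller extension to this compact space and a duality formula.
* For $\gamma=\infty$, $\beta=0$, $q_0+q_1=1$, [TZ] classifies the extreme entrance laws using their Pfaffian structure. For $q_0<1$ they are indexed by closed sets.
* For $\gamma<\infty$, entrance laws are constructed from initial profiles in [BMS] for coalescence. They are constructed in [HS] when $p,q$ have exponential moments and $q$ charges an odd integer. The latter paper treats monotone approximations only. It explicitly leaves out the parity-preserving case, which includes finite-rate annihilation [HS, Remark 1.2 and §1.3.1].

**What is new.** Theorem 1 classifies all entrance laws at finite rate, with no parity or exponential moment assumption. Theorem 2 gives a necessary and sufficient condition for arbitrary approximations to converge to a given extreme law, and settles the Feller question. Theorem 3 extends the classifications of [HOV, TZ] to $\beta>0$. The whole parameter range is thus covered. The known case $\gamma=\infty$, $\beta=0$ is quoted rather than reproved, and is used only in Theorem 3.

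## 2. Results

Assume $\gamma<\infty$, except in Theorem 3 and Section 9. Call $q$ *even* if it is supported on the even integers. Let
$$\kappa=\beta\sum_{k\text{ even}}p_k,$$
the rate per particle at which branching changes parity.

### Profiles and traces

A *profile* is a map $\eta:\mathbb R\to\mathbb N_0\cup\{\infty\}$, viewed as the measure $\eta(B)=\sum_{x\in B}\eta(x)$, such that $\Lambda=\{\eta=\infty\}$ is closed and $\eta$ is locally finite off $\Lambda$. Its support $\{\eta>0\}$ is closed.

Write $\eta_n\to\eta$ if $\eta_n(I)\to\infty$ for every open interval $I$ meeting $\Lambda$, and $\eta_n\to\eta$ vaguely off $\Lambda$. This is the m-weak convergence of [MV]. Every sequence of profiles has a convergent subsequence: make the masses of all rational intervals converge in $[0,\infty]$, then extract a vague limit where these limits are finite.

A *window* of $\eta$ is a bounded open interval whose endpoints lie outside $\operatorname{supp}\eta$. Put
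$$\rho_\eta(x)=1\wedge\inf\{r>0:\ r\,\eta([x-r,x+r])\ge1\},\qquad 
\mathcal E_\eta(I,\varepsilon)=\int_I\log\Big(1+\frac{\varepsilon}{\rho_\eta(x)}\Big)dx .$$
The function $\rho_\eta$ is 1-Lipschitz and vanishes exactly on $\Lambda$. We define *stable* windows in three regimes.

| Regime | Parameters | A window $I$ is stable |
|---|---|---|
| I | $q$ not even | if $\eta(I)<\infty$ |
| II | $q$ even, $\kappa=0$ | always |
| III | $q$ even, $\kappa>0$ | if $\int_I\log(1/\rho_\eta)\,dx<\infty$ |

Windows of finite mass are stable in every regime.

A *trace* is a pair $\xi=(\eta,\pi)$, where $\eta$ is a profile and $\pi$ assigns a sign $\pm1$ to each stable window, subject to
$$\pi(x,x'')=\pi(x,x')\,\pi(x',x''),\qquad \pi(I)=(-1)^{\eta(I)}\ \text{ if }\eta(I)<\infty .$$
Let $\mathcal T$ be the set of traces. It contains $\mathcal N$, as the case $\Lambda=\emptyset$.

An entrance law $Q$ *has trace $\xi$* if, for $X_t\sim Q_t$, the following hold in probability as $t\downarrow0$.

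* **(T1)** $X_t(I)\to\infty$ for every open interval $I$ meeting $\Lambda$.
* **(T2)** $X_t(I)\to\eta(I)$ for every window of finite mass.
* **(T3)** $(-1)^{X_t(I)}\to\pi(I)$ for every stable window.

It *has profile $\eta$* if (T1) and (T2) hold. We use the same terms for sequences of random configurations.

### The duality function

Set
$$a(z)=\gamma\Big(\sum q_kz^k-z^2\Big),\qquad b(z)=\beta\Big(\sum p_kz^k-z\Big).$$
Both functions are Lipschitz on $[-1,1]$ and vanish at $1$. Jensen's inequality gives $a>0$ on $(0,1)$, and clearly $a(-1)\le0$. Let $-\theta$ be the largest zero of $a$ in $[-1,0]$. Then $\theta=1$ exactly when $q$ is even. Also $b(-\theta)\ge0$ and $b(-1)=2\kappa$.

Let $\mathcal Z$ be the set of continuous $z:\mathbb R\to[-\theta,1]$ tending to $1$ at $\pm\infty$. Let $\mathcal Z_c$ consist of those equal to $1$ outside a compact set. For $f\in\mathcal Z_c$, fix a jointly continuous $[-\theta,1]$-valued mild solution, on some filtered probability space, of
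$$\partial_tz=\tfrac12z''+b(z)+\sqrt{a(z)}\,\dot W,\qquad z_0=f. \tag{2.1}$$
Here $\dot W$ is space-time white noise. Existence is the standard construction of [S94, §2]: approximate $\sqrt a$ by Lipschitz functions vanishing at $-\theta$ and $1$, then use comparison and tightness. Write $\mathbf P_f,\mathbf E_f$ for probability and expectation on this space.

For $z\in\mathcal Z$ and $\nu\in\mathcal N$, write $z^\nu=\prod_xz(x)^{\nu(x)}$. We use the conventions $0^0=1^\infty=1$, $r^\infty=0$ for $0\le r<1$, and $0\cdot\infty=0$. For a trace $\xi$, define
$$H(\xi,z)=\prod_{j=1}^m\pi(I_j)\ \prod_x|z(x)|^{\eta(x)} .$$
Here $I_1,\dots,I_m$ are disjoint stable windows whose union meets $\operatorname{supp}\eta$ exactly in $\operatorname{supp}\eta\cap\{z<0\}$. If no such windows exist, put $H=0$. A common refinement shows that the choice of windows does not matter. For $\nu\in\mathcal N$ we have $H(\nu,z)=z^\nu$.

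### The theorems

**Theorem 1 (classification).** *Let $\gamma<\infty$.*

*(a) For each trace $\xi$ there is exactly one entrance law $Q^\xi$ with trace $\xi$. It is determined by*
$$Q_t^\xi(f^X)=\mathbf E_f\,H(\xi,z_t),\qquad f\in\mathcal Z_c,\ t>0. \tag{2.2}$$

*(b) The map $\xi\mapsto Q^\xi$ is a bijection from $\mathcal T$ onto the extreme entrance laws. Every entrance law equals $\int Q^\xi\,m(d\xi)$ for a unique probability measure $m$ on $\mathcal T$.*

*(c) In regime III, $Q_t^\xi\big((-1)^{X(I)}\big)\to0$ as $t\downarrow0$ for every window $I$ that is not stable.*

The σ-field on $\mathcal T$ is generated by the maps $\xi\mapsto Q^\xi_t(A)$.

**Theorem 2 (convergence and compactification).** *Let $\gamma<\infty$.*

*(a) Let $\xi_n=(\eta_n,\pi_n)$ and $\xi=(\eta,\pi)$ be traces. Then $Q_t^{\xi_n}\to Q_t^\xi$ weakly for all $t>0$ if and only if $\eta_n\to\eta$ and, for every stable window $I$ of $\eta$:*

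* *for large $n$, $I$ is a stable window of $\eta_n$ and $\pi_n(I)=\pi(I)$;*
* *in regime III, $\lim_{\varepsilon\downarrow0}\limsup_n\mathcal E_{\eta_n}(I,\varepsilon)=0$.*

*(b) In regimes I and II, this convergence makes $\mathcal T$ a metrizable compactification of $\mathcal N$. The kernels $Q^\xi_t$ form a Feller semigroup on $\mathcal T$ that extends $(P_t)$ and is concentrated on $\mathcal N$ for $t>0$.*

*(c) In regime III, the set of extreme entrance laws is not closed. No compact metrizable space into which $\mathcal N$ injects continuously carries a Feller extension $(\hat P_t)$ for which $m\mapsto(m\hat P_t)_{t>0}$ is a bijection from initial laws onto entrance laws.*

At $\gamma=\infty$, colliding pairs annihilate with probability $\theta$ and otherwise coalesce, and particles die at rate $d=b(-\theta)/(1+\theta)$. Note that $\theta$ depends only on $q$. Let $\|\cdot\|_I$ denote total variation distance for configurations restricted to $I$.

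**Theorem 3 (instant reactions).** *Let $\gamma=\infty$. There is an affine bijection $Q\mapsto Q'$ from the entrance laws for $\beta=0$ onto those for any given $(\beta,p)$, such that*
$$\|Q_t-Q_t'\|_I\le2d\,|I|\sqrt t$$
*for all bounded intervals $I$. Hence, by [HOV, TZ], the extreme entrance laws are indexed by measurable $u:\mathbb R\to[0,1]$, modulo null sets and $u\sim1-u$, if $q$ is even. Otherwise they are indexed by closed subsets of $\mathbb R$.*

### Three consequences at finite rate

1. The profile $\eta\equiv\infty$ has no windows. So all asymptotically dense sequences of initial configurations converge to the same entrance law. For instant annihilation, [HOV] found a continuum of different limits.

2. For pure annihilation, an extreme entrance law is given by a closed set $\Lambda$, a locally finite configuration off $\Lambda$, and a choice of sign on each component of $\mathbb R\setminus\Lambda$, modulo a global flip.

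3. Consider $A\to2A$, $2A\to\emptyset$, started from $\eta=\infty\cdot1_\Lambda$ with $\Lambda$ compact. Here $\rho_\eta=1\wedge\operatorname{dist}(\cdot,\Lambda)$. So the total initial parity can be prescribed exactly when
$$|\Lambda|=0\quad\text{and}\quad\sum_k\ell_k\log(1/\ell_k)<\infty,$$
where the $\ell_k$ are the lengths of the bounded gaps of $\Lambda$. This is the Beurling–Carleson condition. For $\Lambda=\{0\}\cup\{(\log k)^{-\alpha}:k\ge2\}$ with $\alpha>0$, it holds exactly when $\alpha>1$.

**Notation.** Constants $c,C>0$ may depend on the model parameters. We write $G_t$ for the heat kernel and semigroup, $\langle\cdot,\cdot\rangle$ for integration, and $J^\delta$ for the open $\delta$-neighbourhood of $J$.

## 3. The mean-field equation

We use the following results of Le Gall [LG, Theorem 4] and Marcus–Véron [MV], collected in [BMS, §§1.2 and 2.1]. For every profile $\eta$ there is a unique nonnegative classical solution $v^\eta$ of
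$$\partial_tv=\tfrac12v''-v^2\quad\text{on }(0,\infty)\times\mathbb R,\qquad v_t\,dx\to\eta\ \text{ as }t\downarrow0 .$$
It is increasing in $\eta$ and satisfies $v^\eta_t\le1/t$. If $\eta_n\to\eta$, then $v^{\eta_n}\to v^\eta$ pointwise. By interior parabolic estimates, this convergence is locally uniform.

Every profile is the limit of an increasing sequence of finite configurations $\nu_n\le\eta$. To construct one, enumerate as $(x_j)$ the atoms off $\Lambda$ and a countable dense subset of $\Lambda$, and set
$$\nu_n=\sum_{j\le n}(\eta(x_j)\wedge n)\,\delta_{x_j}. \tag{3.1}$$
Then $\langle\nu_n,h\rangle\uparrow\langle\eta,h\rangle$ for all continuous $h\ge0$.

For finite $\nu$, the maximum principle gives
$$e^{-\nu(\mathbb R)\sqrt t}\,G_t\nu\le v_t^\nu\le G_t\nu . \tag{3.2}$$
The lower bound uses $v_s^\nu\le\nu(\mathbb R)(2\pi s)^{-1/2}$. The maximum principle and approximation also give $v^{\eta+\eta'}\le v^\eta+v^{\eta'}$.

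For every interval $J$,
$$\int_Jv^\eta_t\le\eta(J^\delta)+Ct\delta^{-3}. \tag{3.3}$$
For bounded $J$, take $\psi=\zeta^4$, where $\zeta$ is a smooth cutoff equal to $1$ on $J$ and supported in $J^\delta$. Then
$$\frac d{dt}\langle v_t,\psi\rangle=\int\big(\tfrac12v_t\psi''-v_t^2\psi\big)\le\int\frac{(\psi'')^2}{16\psi}\le C\delta^{-3}.$$
The constant does not depend on $J$, so (3.3) also holds for unbounded $J$.

Suppose the finite endpoints of an open interval $J$ are at distance greater than $\delta$ from $\operatorname{supp}\eta$. Subadditivity and (3.3) then give, for $0\le h\le1$,
$$\int_Jh\,v_t^\eta\le\int_Jh\,v_t^{\eta|_J}+Ct\delta^{-3}. \tag{3.4}$$

Put $V_\eta(I,t)=\int_0^t\int_Iv^\eta_s\,dx\,ds$.

**Lemma 3.1.** *For every bounded open interval $I$, every profile $\eta$ and $0<t\le1$,*
$$c\big(\mathcal E_\eta(I,t)-|I|\sqrt t\big)\le V_\eta(I,t)\le C_I\,\mathcal E_\eta(I,\sqrt t).$$
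*Hence in regime III, $V_\eta(I,t)\to0$ as $t\downarrow0$ for stable windows, and $V_\eta(I,t)=\infty$ for all other windows.*

*Proof.* Write $\rho=\rho_\eta$.

If $\rho(x)^2<s\le1$, then $\eta$ dominates a configuration of $\lceil s^{-1/2}\rceil$ particles in $[x-\sqrt s,x+\sqrt s]$. By (3.2), $v^\eta_s(x)\ge c/s$. Thus $\int_0^tv^\eta_s(x)\,ds\ge c\log^+(\sqrt t/\rho(x))$. The lower bound follows because $\log(1+t/\rho)\le\sqrt t+\log^+(\sqrt t/\rho)$.

For the upper bound, times $s>\rho(x)^2$ contribute at most $2\int_I\log^+(\sqrt t/\rho)$, since $v^\eta_s\le1/s$.

For the remaining times, take $x\in I$ with $r=\rho(x)>0$. Let $B$ and $B'$ be the intervals centred at $x$ with radii $r/4$ and $r/20$. Then $\eta(B^{r/4})<2/r$, and $\rho\le2r$ on $B$. By (3.3),
$$\int_B\int_0^{t\wedge\rho(y)^2}v_s^\eta(y)\,ds\,dy
\le\int_0^{t\wedge4r^2}\Big(\frac2r+\frac{Cs}{r^3}\Big)ds
\le Cr\Big(1\wedge\frac t{r^2}\Big)
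\le C_I\int_{I\cap B'}\log\Big(1+\frac{\sqrt t}\rho\Big).$$
By the Vitali covering lemma, there is a countable disjoint family of such intervals $B'$ whose dilates $B$ cover $I\setminus\Lambda$. Sum over this family. ∎

## 4. Estimates for the dual field

Let $z$ solve (2.1), and put $u=1-z$ and $w=1+z$. Since $a'(1-)<0$, we can fix $K\ge1$ such that on $[-\theta,1]$
$$|b|\le Ku,\qquad b\ge2\kappa-Kw,\qquad a\le K\min(u,w),\qquad a\ge u/K\ \text{ when }u\le\tfrac12 . \tag{4.1}$$

The following duality goes back to Shiga [S88] and Athreya–Tribe [AT]. We give a proof that needs no exponential moments.

**Lemma 4.1.** *For finite $\nu$ and $f\in\mathcal Z_c$, we have $\mathbb E_\nu f^{X_t}=\mathbf E_fz_t^\nu$.*

*Proof.* Put $m(t,\nu)=\mathbf E_fz_t^\nu$, so that $|m|\le1$. Write $\nu=\sum_{i\le n}\delta_{x_i}$, and let $B$ be the configuration of $n$ independent Brownian motions started there.

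Apply Itô's product formula to $\prod_iG_{t-s}z_s(x_i)$ for $0\le s\le t$, and use
$$\mathbb E\int_0^th(r,B^i_r)\,dL^{ij}_r=\int_0^t\!\!\int h(r,y)\,G_r(x_i-y)G_r(x_j-y)\,dy\,dr .$$
This gives
$$m(t,\nu)=\mathbb Ef^{B_t}+\sum_e\mathbb E\int_0^t(J_em-m)(t-r,B_r)\,dA^e_r .$$
Here $e$ runs over particles and unordered pairs, $A^e_r$ is $\beta r$ or $\gamma L_r^{ij}$ respectively, and $J_e$ averages over the corresponding replacement.

By the Markov property of $B$, the process
$$m(t-r,B_r)+\sum_e\int_0^r(J_em-m)(t-s,B_s)\,dA^e_s$$
is a continuous martingale. Put $A=\sum_eA^e$. Integration by parts against $e^{-A}$ yields
$$m(t,\nu)=\mathbb E\big[e^{-A_t}f^{B_t}\big]+\sum_e\mathbb E\int_0^te^{-A_r}J_em(t-r,B_r)\,dA^e_r .$$

If $\tau_k$ is the $k$th event time of the particle system, the right side is $\mathbb E_\nu m(t-t\wedge\tau_1,X_{t\wedge\tau_1})$. By the strong Markov property, the same identity holds with $\tau_k$ in place of $\tau_1$. Non-explosion and bounded convergence finish the proof. ∎

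**Lemma 4.2.** *We have $\mathbf E_f\|u_t\|_1\le e^{Kt}\|u_0\|_1$. Almost surely, $t\mapsto z_t$ takes values in $\mathcal Z$ and is continuous in the uniform norm.*

*Let $\varepsilon_0=e^{-K}/4$ and $\tau=\inf\{s:\|u_s\|_\infty\ge\frac12\}$. If $\|u_0\|_\infty\le\varepsilon_0$ and $t\le1$, then $\mathbf P_f(\tau\le t)\le Ct\|u_0\|_1$.*

*Proof.* Let $N$ be the stochastic convolution in (2.1). By (4.1),
$$0\le u_t\le G_tu_0+K\int_0^tG_{t-s}u_s\,ds-N_t . \tag{4.2}$$
Taking expectations and iterating gives $\mathbf E_fu_t\le e^{Kt}G_tu_0$.

We use the factorization method of [DKZ]:
$$N_t=C\int_0^t(t-s)^{-4/5}G_{t-s}Y_s\,ds,\qquad 
Y_s(x)=\int_0^s\!\!\int(s-r)^{-1/5}G_{s-r}(x-y)\sqrt{a(z_r(y))}\,W(dr\,dy).$$
On $(0,T]\times\mathbb R$, the kernel $r^{-2/5}G_r^2$ lies in $L^1$ and the kernel $r^{-4/5}G_r$ lies in $L^{8/7}$. The Hölder, Burkholder and Young inequalities, together with $a^4\le Cu$, give for $t\le T$
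$$\mathbf E_f\sup_{[0,t]\times\mathbb R}|N|^8\le C_T\,\mathbf E_f\!\int_0^t\|Y_s\|_8^8\,ds\le C_T\,\mathbf E_f\!\int_0^t\!\!\int a(z_s)^4\,dx\,ds\le C_T\,t\,\|u_0\|_1 .$$

A convolution of an $L^8$ function with an $L^{8/7}$ function vanishes at infinity. So $N_t(x)\to0$ as $|x|\to\infty$, uniformly in $t\le T$. Iterating (4.2) gives the same for $u$. With joint continuity, this proves the second assertion.

Finally, (4.2) gives $\|u_t\|_\infty\le e^{Kt}\big(\|u_0\|_\infty+\sup_{[0,t]\times\mathbb R}|N|\big)$. So $\tau\le t\le1$ forces $\sup_{[0,t]\times\mathbb R}|N|\ge\varepsilon_0$. Apply Markov's inequality. ∎

The next two lemmas use exponential functionals built from $v$, as in [T, BMS].

**Lemma 4.3.** *For every profile $\eta$ and $0<s\le t\le T$, with $c=c(T)$,*
$$\mathbf E_f\big[e^{-\langle\eta,u_t\rangle}\mid\mathcal F_{t-s}\big]\le\exp\big(-c\langle u_{t-s},v_s^\eta\rangle\big),$$
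$$\mathbf E_f\big[e^{-\langle\eta,w_t\rangle}\mid\mathcal F_{t-s}\big]\le\exp\Big(-c\langle w_{t-s},v^\eta_s\rangle-c\kappa\int_0^s\langle1,v^\eta_r\rangle\,dr\Big).$$

*Proof.* By (3.1) and monotone convergence, we may assume that $\eta$ is finite. Then $v=v^\eta$ is smooth and rapidly decreasing at positive times.

Let $(y,h)$ be $(u,-b(z))$ or $(w,b(z))$. For a smooth positive function $\lambda$, put $Z_r=\exp(-\lambda_r\langle y_r,v_{t-r}\rangle)$. It extends continuously to $r=t$, with $Z_t=e^{-\lambda_t\langle\eta,y_t\rangle}$. By Itô's formula, its drift is
$$Z_r\Big[-\big\langle\lambda_r'y_r+\lambda_rh_r,\ v_{t-r}\big\rangle+\big\langle\tfrac12\lambda_r^2a(z_r)-\lambda_ry_r,\ v_{t-r}^2\big\rangle\Big]. \tag{4.3}$$

Take $\lambda_r=K^{-1}e^{-K(t-r)}$. Put $\iota=0$ for $y=u$ and $\iota=2\kappa$ for $y=w$. By (4.1), the drift is at most $-\iota\lambda_r\langle1,v_{t-r}\rangle Z_r$. Hence
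$$Z_r\exp\Big(\iota\int_0^r\lambda_{r'}\langle1,v_{t-r'}\rangle\,dr'\Big)$$
is a bounded supermartingale. Both claims follow because $K^{-1}e^{-KT}\le\lambda\le1$. ∎

**Lemma 4.4.** *Let $\eta$ be finite, $t\le1$, and $\phi\in C_c(\mathbb R)$ with $0\le\phi\le\varepsilon_0$. Then*
$$e^{-C\langle\phi,v^\eta_t\rangle}-Ct\|\phi\|_1\le\mathbb E_\eta(1-\phi)^{X_t}\le e^{-c\langle\phi,v_t^\eta\rangle}+Ct\|\phi\|_1 . \tag{4.4}$$
*Consequently,*
$$(c\,v_t^\eta-Ct)\,dx\le\mathbb E_\eta X_t(dx)\le C(v_t^\eta+t)\,dx . \tag{4.5}$$
*The constants do not depend on $\eta$.*

*Proof.* Take $f=1-\phi$. On $\{\tau>t\}$ we have $e^{-2K\langle\eta,u_t\rangle}\le z_t^\eta\le e^{-\langle\eta,u_t\rangle}$. Lemmas 4.1–4.3 now give the upper bound in (4.4).

For the lower bound, use (4.3) with $y=u$ and $\lambda_r=2Ke^{K(t-r)}$. By (4.1), the drift is nonnegative before $\tau$. Optional stopping gives
$$\mathbf E_f\big[e^{-2K\langle\eta,u_t\rangle};\tau>t\big]\ge e^{-C\langle\phi,v_t^\eta\rangle}-\mathbf P_f(\tau\le t).$$
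Since $z_t^\eta\ge-1$, the lower bound follows from Lemma 4.2.

To obtain (4.5), replace $\phi$ by $\varepsilon\phi$. As $\varepsilon\downarrow0$, the quantity $\varepsilon^{-1}(1-(1-\varepsilon\phi)^X)$ increases to $\langle X,\phi\rangle$. ∎

By (4.5) and the Markov property, $X_t$ has intensity at most $C/(t\wedge1)$, uniformly over finite initial configurations. This gives tightness on $\mathcal N$. It also shows that weak limits almost surely have no particle at any given point, so the counts $X(I)$ of bounded intervals converge in law.

## 5. Construction of $Q^\xi$

Fix a trace $\xi=(\eta,\pi)$ and a countable dense subset $D$ of $\mathbb R\setminus\operatorname{supp}\eta$. Let $\mathcal J$ be the countable family of open intervals with endpoints in $D\cup\{\pm\infty\}$.

For fixed $t>0$ and $f\in\mathcal Z_c$, the function $z=z_t$ almost surely satisfies
$$\langle\eta|_J,1+z\rangle=\infty\quad\text{for every window }J\in\mathcal J\text{ that is not stable.} \tag{5.1}$$
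In regime I, such a $J$ meets $\Lambda$, and $1+z\ge1-\theta>0$. In regime II there is no such $J$. In regime III, Lemma 3.1 and (3.4) give $\int_0^t\langle1,v_r^{\eta|_J}\rangle\,dr=\infty$, so $\mathbf E_fe^{-\langle\eta|_J,w_t\rangle}=0$ by Lemma 4.3.

The next lemma serves for both existence and uniqueness.

**Lemma 5.1.** *Let the random configurations $Y_n$ have trace $\xi$. Let $z^{(n)}\to z$ uniformly, where these are deterministic elements of $\mathcal Z$ and $z$ satisfies (5.1). Suppose that, for some $A<\infty$ and every $J\in\mathcal J$ on which $|z|\ge\frac12$,*
$$\limsup_n\mathbb E\big\langle Y_n|_J,1-|z^{(n)}|\big\rangle\le A\big\langle\eta|_J,1-|z|\big\rangle . \tag{5.2}$$
*Then $(z^{(n)})^{Y_n}\to H(\xi,z)$ in probability.*

*Proof.* Subdividing windows in (T2) shows that $Y_n|_I\to\eta|_I$ weakly, in probability, for each window $I$ of finite mass.

Suppose first that $\langle\eta,1-|z|\rangle=\infty$. Then $H(\xi,z)=0$. Also $\langle Y_n,1-|z^{(n)}|\rangle\to\infty$ in probability. This follows from (T1) if $|z|<1$ somewhere on $\Lambda$, and from the preceding remark otherwise. The claim follows from $|z^{(n)}|^{Y_n}\le\exp(-\langle Y_n,1-|z^{(n)}|\rangle)$.

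Now suppose that $\langle\eta,1-|z|\rangle<\infty$, so that $|z|=1$ on $\Lambda$. Fix $\varepsilon>0$. Choose a finite union $F$ of compact intervals with endpoints in $D$ such that
$$F\cap\Lambda=\emptyset,\qquad \{|z|\le\tfrac12\}\subset F,\qquad\big\langle\eta|_{F^c},1-|z|\big\rangle<\varepsilon .$$
The set $F^c$ has finitely many components. Each belongs to $\mathcal J$, and $z$ has constant sign on each. The components $J_1,\dots,J_m$ on which $z<0$ are bounded, and they are stable by (5.1). By (T2) and (T3),
$$(z^{(n)})^{Y_n|_F}\prod_j(-1)^{Y_n(J_j)}\ \longrightarrow\ z^{\eta|_F}\prod_j\pi(J_j)\quad\text{in probability.}$$

The right side differs from $H(\xi,z)$ by at most $\varepsilon$. For large $n$, the left side differs from $(z^{(n)})^{Y_n}$ by at most $\langle Y_n|_{F^c},1-|z^{(n)}|\rangle$. By (5.2), the expectation of this error has limsup at most $A\varepsilon$. Let $\varepsilon\downarrow0$. ∎

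**Proposition 5.2.** *There are finite configurations $\mu_n\le\eta$ such that the sequence $(\mu_n)$ has trace $\xi$. For any such sequence, $P_t(\mu_n,\cdot)$ converges weakly to a law $Q^\xi_t$ satisfying (2.2), (4.4) and (4.5). The kernels $P_t$ form a semigroup on $\mathcal N$, and $Q^\xi$ is an entrance law.*

*Moreover, if laws $M_n$ on $\mathcal N$ have uniformly bounded intensities, then*
$$M_n\to M\ \text{ weakly}\quad\Longrightarrow\quad M_nP_t\to MP_t\ \text{ weakly.} \tag{5.3}$$

*Proof.* The first $n$ points of $D$ cut out finitely many consecutive windows. Take $\nu_m$ from (3.1), with $m\ge n$ so large that $\nu_m=\eta$ on those of finite mass. Each of these windows that is stable and has infinite mass contains a point of $\Lambda$. Add one particle at such a point if this is needed to match $\pi$. Call the result $\mu_n$.

The sequence $(\mu_n)$ satisfies (T1)–(T3), because the endpoints of any window can be moved into $D$ without crossing $\operatorname{supp}\eta$.

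Since $\mu_n\le\eta$, Lemma 5.1 applies with $z^{(n)}=z=z_t$ and $A=1$. With Lemma 4.1, it gives $\mathbb E_{\mu_n}f^{X_t}\to\mathbf E_fH(\xi,z_t)$. These functionals include the Laplace functionals, and the laws are tight. So the laws converge, and the limit satisfies (2.2). Inequality (4.4) passes to the limit, and (4.5) follows from it as before.

For $\xi=\nu\in\mathcal N$ we may take $\mu_n=\nu|_{[-n,n]}$. This constructs the measurable kernel $P_t(\nu,\cdot)$, with $\mathbb E_\nu f^{X_t}=\mathbf E_fz_t^\nu$.

For (5.3), note that $M_nP_t(f^X)=\mathbf E_fM_n(z_t^X)$ and that $1-z_t\in L^1$ almost surely. For $g\in\mathcal Z_c$, the map $X\mapsto g^X$ is bounded and continuous, and $|z_t^X-g^X|\le\langle X,|z_t-g|\rangle$. Making $\|z_t-g\|_1$ small and using the intensity bound gives $M_n(z_t^X)\to M(z_t^X)$. Bounded convergence proves (5.3).

Finally, (5.3) lets us pass to the limit in the Chapman–Kolmogorov equation started from $\mu_n$. This gives $Q^\xi_sP_{t-s}=Q^\xi_t$, which includes the semigroup property on $\mathcal N$. ∎

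## 6. Behaviour at small times

**Lemma 6.1.** *Let $\xi=(\eta,\pi)$ be a trace. Let $I$ be a window whose endpoints are at distance greater than $\delta$ from $\operatorname{supp}\eta$, and let $t\le1$. The constants below depend on $I$ and $\delta$, but not on $\xi$.*

*(i) If $\eta(I)=k<\infty$, then $Q_t^\xi(X(I)\ne k)\le C_k\sqrt t$.*

*(ii) If $q$ is even and $I$ is stable, then $Q_t^\xi\big((-1)^{X(I)}\ne\pi(I)\big)\le Ct+C\kappa V_\eta(I,t)$.*

*(iii) In regime III, let $f\in\mathcal Z_c$ equal $-1$ on $I$ and $1$ off $I^\delta$. Then*
$$|Q^\xi_t(f^X)|\le\exp\big(Ct^2-c\,V_\eta(I,t)\big)+\mathbf P_f\big(\sup\nolimits_Iz_t>0\big).$$
*The last term tends to $0$ as $t\downarrow0$.*

*Proof.* For (i) and (ii), Proposition 5.2 and the monotonicity of $v$ reduce us to finite $\eta$.

Let $U$ be the $\delta/2$-neighbourhood of $\partial I$. Choose a smooth $\psi\ge0$ supported in $U$ with $\psi=1$ on $\partial I$. Pair reactions contribute a nonpositive drift to $\langle X_s,\psi\rangle$, because $\sum kq_k<2$. Motion and branching contribute at most $CX_s(U)\,ds$. By (3.3) and (4.5), $\mathbb EX_s(U)\le C$.

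Since $\langle X_0,\psi\rangle=0$, localization and optional stopping give
$$\mathbb P\Big(\sup_{s\le t}\langle X_s,\psi\rangle>\tfrac12\Big)\le Ct .$$
Off this event, no particle reaches $\partial I$ by time $t$.

For (i), the probability of any event among the $k$ particles by time $t$ is at most $\beta kt+C\gamma k^2\sqrt t$.

For (ii), as long as no particle reaches $\partial I$, the parity of $X_s(I)$ changes only through branching, at rate $\kappa X_s(I)$. By (4.5), the expected number of such changes is at most $C\kappa(V_\eta(I,t)+|I|t^2)$.

For (iii), on the event $\{\sup_Iz_t\le0\}$ we have $|H(\xi,z_t)|\le e^{-\langle\eta|_I,w_t\rangle}$. Apply (2.2), Lemma 4.3 with $s=t$, and (3.4). The final assertion follows from the continuity of $z$. ∎

**Lemma 6.2.**

*(a) $Q^\xi$ has trace $\xi$.*

*(b) Let $\xi_n=(\eta_n,\pi_n)$ be traces with $\eta_n\to\eta$, and let $0\le s_n\to0$. Along a subsequence, $Q^{\xi_n}_{t-s_n}\to Q_t$ for all $t>0$, where $Q$ is an entrance law. Every such limit has profile $\eta$.*

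*Proof.* We first prove (b). By tightness, we may assume convergence at all rational $t$. By (5.3), convergence then holds at all $t>0$, and the limit is an entrance law.

Let $I$ be a window of $\eta$ with finite mass. For large $n$, $\eta_n(I)=\eta(I)$, and $\eta_n$ has no mass in a fixed neighbourhood of $\partial I$. So Lemma 6.1(i) gives (T2).

Let $I$ be an open interval meeting $\Lambda$. Choose $\phi\in C_c(I)$ with $0\le\phi\le\varepsilon_0$, positive at a point of $\Lambda$. By (4.4),
$$Q_t\big((1-\varepsilon_0)^{X(I)}\big)\le Q_t\big((1-\phi)^X\big)\le e^{-c\langle\phi,v_t^\eta\rangle}+Ct\|\phi\|_1 .$$
The right side tends to $0$ as $t\downarrow0$, which is (T1).

For (a), apply (b) to a constant sequence to get (T1) and (T2). In regime I, (T3) follows from (T2). In regimes II and III it follows from Lemmas 6.1(ii) and 3.1. ∎

## 7. Proof of Theorem 1

Given an entrance law $Q$, let $(X_t)_{t>0}$ be the canonical Markov process with marginals $Q_t$.

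Conditions (T1)–(T3) need only be tested on countably many intervals. So if $Q$ has profile $\eta$, every sequence $t_n\downarrow0$ has a subsequence along which $X_{t_n}\to\eta$ almost surely. If $Q$ has a trace, we may also require the parities of all stable windows to converge. In particular, $Q$ has at most one profile and at most one trace.

### Step 1. A moment bound

If $Q$ has profile $\eta$, then for $t\le1$
$$\mathbb EX_t(dx)\le C(v_t^\eta+t)\,dx . \tag{7.1}$$
Indeed, for $0\le\phi\in C_c(\mathbb R)$ and $s<t$, the Markov property and (4.5) give $\mathbb E\langle X_t,\phi\rangle\le C\,\mathbb E\langle v^{X_s}_{t-s}+t,\phi\rangle$. Let $s\downarrow0$ along a sequence with $X_s\to\eta$ almost surely. Use the continuity of $\eta\mapsto v^\eta$ and the bound $v_{t-s}\le1/(t-s)$.

### Step 2. An entrance law with trace $\xi$ equals $Q^\xi$

Fix $t>0$ and $f\in\mathcal Z_c$, and put $s_n=2^{-n}t$. By duality,
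$$Q_t(f^X)=\mathbf E_f\,Q_{s_n}\big(z_{t-s_n}^X\big). \tag{7.2}$$
We check that, for almost every realization of $z$, Lemma 5.1 applies to $Y_n\sim Q_{s_n}$ and $z^{(n)}=z_{t-s_n}$. Uniform convergence to $z_t$ is given by Lemma 4.2, and (5.1) has been verified. It remains to prove (5.2).

Let $J\in\mathcal J$ and $y\in\{u,w\}$. By continuity, $y_t$ is measurable with respect to $\bigvee_n\mathcal F_{t-s_n}$. Lévy's upward theorem gives
$$\mathbf E_f\big[e^{-\langle\eta|_J,y_t\rangle}\mid\mathcal F_{t-s_n}\big]\to e^{-\langle\eta|_J,y_t\rangle}\quad\text{almost surely.}$$
Lemma 4.3 therefore shows that, almost surely, for all such $J$ and $y$,
$$\limsup_n\big\langle y_{t-s_n},v_{s_n}^{\eta|_J}\big\rangle\le c^{-1}\langle\eta|_J,y_t\rangle . \tag{7.3}$$
Also $s_n\|u_{t-s_n}\|_1\to0$ almost surely, since its expectations are summable.

Suppose $|z_t|\ge\frac12$ on $J$. Take $y=u$ if $z_t>0$ on $J$, and $y=w$ otherwise. Then $1-|z|=y$ on $J$ at time $t$, and at time $t-s_n$ for large $n$. By (7.1), (3.4) and $1-|z|\le u$,
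$$\mathbb E\big\langle Y_n|_J,1-|z_{t-s_n}|\big\rangle\le C\big\langle y_{t-s_n},v_{s_n}^{\eta|_J}\big\rangle+C_Js_n+Cs_n\|u_{t-s_n}\|_1 ,$$
where the expectation is over $Y_n$ only. With (7.3), this gives (5.2) with $A=C/c$.

Hence $Q_{s_n}(z^X_{t-s_n})\to H(\xi,z_t)$ almost surely. Bounded convergence in (7.2) gives $Q_t=Q_t^\xi$. Together with Proposition 5.2 and Lemma 6.2(a), this proves part (a).

### Step 3. Each $Q^\xi$ is extreme

If $Q^\xi=\frac12(Q'+Q'')$, then $Q'_t\le2Q^\xi_t$. So $Q'$ has trace $\xi$, and $Q'=Q^\xi$ by Step 2.

### Step 4. Every extreme entrance law has a profile

Let $Q$ be extreme. Then the germ σ-field $\bigcap_{s>0}\sigma(X_r:r\le s)$ is trivial. To see this, suppose a germ event $A$ has probability in $(0,1)$. Conditioning on $A$ or on $A^c$ preserves the Markov property and the transition kernels. Extremality forces the conditional marginals to equal $Q_t$. Thus $\mathbb P(\cdot\mid A)=\mathbb P$, a contradiction.

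By backward martingale convergence, almost surely $P_{t-1/n}(X_{1/n},\cdot)\to Q_t$ weakly for all rational $t>0$. Fix one such outcome, and pass to a subsequence along which $X_{1/n}$ converges to a profile $\eta$. The limit in Lemma 6.2(b) agrees with $Q$ at rational times, hence at all times. So $Q$ has profile $\eta$.

### Step 5. Every extreme entrance law has a trace

In regime I there is nothing more to prove. Let $q$ be even, and let $I$ be a stable window. Choose $\delta$ as in Lemma 6.1, and let $U$ be the closed $\delta$-neighbourhood of $\partial I$.

For $s<t\le1$, apply Lemma 6.1(ii) to the initial configuration $X_s$:
$$\mathbb P\big(X_t(I)\not\equiv X_s(I)\bmod2\big)\le\mathbb P(X_s(U)>0)+Ct+C\kappa\,\mathbb EV_{X_s}(I,t-s).$$
The lower bound in (4.5), followed by (7.1), gives
$$\mathbb EV_{X_s}(I,t-s)\le C\int_s^t\big(\mathbb EX_r(I)+|I|\big)\,dr\le CV_\eta(I,t)+Ct .$$

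Now $\kappa V_\eta(I,t)\to0$ as $t\downarrow0$, by Lemma 3.1 or because $\kappa=0$. Also $\mathbb P(X_s(U)>0)\to0$ by (T2). So $(-1)^{X_t(I)}$ is Cauchy in probability as $t\downarrow0$.

Its limit is measurable with respect to the germ σ-field, and is therefore a constant $\pi(I)$. These constants are multiplicative because counts are additive. By (T2), they equal $(-1)^{\eta(I)}$ on windows of finite mass. Thus $Q$ has trace $(\eta,\pi)$, and $Q=Q^{(\eta,\pi)}$ by Step 2.

### Conclusion

Steps 2–5 give the bijection in (b). For the integral representation we use Dynkin's theorem [D, §§9–10]: for a Markov transition function on a standard Borel space, every probability entrance law is the mixture of the extreme ones under a unique probability measure.

For (c), take $f$ as in Lemma 6.1(iii). Since $V_\eta(I,t)=\infty$, we get $Q_t^\xi(f^X)\to0$. By (T2), $f^X=(-1)^{X(I)}$ with probability tending to one. ∎

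## 8. Proof of Theorem 2

**(a), sufficiency.** By Lemma 6.2(b), every subsequence has a further subsequence converging to an entrance law $Q$ with profile $\eta$. In regime I this identifies $Q$.

Otherwise, let $I$ be a stable window of $\eta$. For large $n$, $\eta_n$ has no mass in a fixed neighbourhood of $\partial I$. Lemmas 6.1(ii) and 3.1 give
$$Q_t\big((-1)^{X(I)}\ne\pi(I)\big)\le Ct+C\kappa\limsup_n\mathcal E_{\eta_n}(I,\sqrt t),$$
which tends to $0$ as $t\downarrow0$. So $Q$ has trace $\xi$, and $Q=Q^\xi$.

**(a), necessity.** By Lemma 6.2(b), every subsequential limit of $(\eta_n)$ is the profile of $Q^\xi$. Hence $\eta_n\to\eta$. Let $I$ be a stable window of $\eta$. In regime I the parity condition follows at once.

In regime III, take $f$ as in Lemma 6.1(iii). By (T2) and (T3), $|Q_t^\xi(f^X)|\to1$ as $t\downarrow0$. Apply Lemma 6.1(iii) to $\xi_n$, then let $n\to\infty$ and $t\downarrow0$. This forces
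$$\lim_{t\downarrow0}\limsup_nV_{\eta_n}(I,t)=0 .$$
Lemma 3.1 now gives the entropy condition. In particular, $I$ is stable for $\eta_n$ when $n$ is large.

In regimes II and III, Lemma 6.1(ii) then gives
$$\lim_{t\downarrow0}\limsup_nQ_t^{\xi_n}\big((-1)^{X(I)}\ne\pi_n(I)\big)=0 .$$
Comparing with (T3) for $Q^\xi$ shows that $\pi_n(I)=\pi(I)$ for large $n$.

**(b).** Give $\mathcal T$ the metrizable topology induced by the injection $\xi\mapsto(Q_t^\xi)_{t\in\mathbb Q,\,t>0}$. By (5.3), its convergent sequences are those described in (a). It induces the vague topology on $\mathcal N$, which is dense by Proposition 5.2.

Given any sequence of traces, first extract a subsequence with $\eta_n\to\eta$. In regime II, extract further so that $\pi_n(I)$ converges for the countably many windows in $\mathcal J$. The limits define a trace, and (a) gives convergence to it. So $\mathcal T$ is compact.

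For $F\in C(\mathcal T)$, put $\hat P_tF(\xi)=Q_t^\xi(F|_{\mathcal N})$. This is continuous in $\xi$, and the entrance law property makes $(\hat P_t)$ a semigroup. The subsequence remark at the start of Section 7, together with (a), shows that $X_t\to\xi$ in probability in $\mathcal T$. Thus $\hat P_tF\to F$ pointwise, and the semigroup is Feller.

**(c).** Let $\xi_n$ be the unique trace with profile $\eta_n=\infty\cdot1_{[-1/n,1/n]}$. Along a subsequence, $Q^{\xi_n}$ converges to an entrance law $Q$ with profile $\infty\cdot1_{\{0\}}$. The window $(-2,2)$ is stable for this profile but for no $\eta_n$. By (a) and Theorem 1, $Q$ is not extreme.

Suppose a Feller extension as in the statement exists on a compact space $S$. Its extreme entrance laws are exactly those started from points. So $Q_t^{\xi_n}=\hat P_t(\sigma_n,\cdot)$ for some $\sigma_n\in S$, and along a further subsequence $\sigma_n\to\sigma$. The Feller property and the continuity of $\mathcal N\to S$ give $Q_t=\hat P_t(\sigma,\cdot)$. Then $Q$ is extreme, a contradiction. ∎

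## 9. Instant reactions: proof of Theorem 3

At $\gamma=\infty$, pair reactions at a site are repeated instantly until at most one particle remains. This procedure terminates because $\sum kq_k<2$. By the definition of $\theta$, the quantity $(-\theta)^N$ is a bounded martingale for the number $N$ of particles at the site. So $j$ particles leave no survivor with probability
$$\frac{\theta+(-\theta)^j}{1+\theta}.$$
A collision therefore annihilates with probability $\theta$, and branching amounts to death at rate $d=b(-\theta)/(1+\theta)$. This defines the model, on simple locally finite configurations. Write $P^e$ for its semigroup with death rate $e\in\{0,d\}$.

We use the usual marking construction. Run instantly coalescing Brownian motions from the initial configuration, with all marks initially $1$. When two paths merge, marks $1,1$ give $0$ with probability $\theta$ and $1$ otherwise; other pairs of marks add. Poisson points of rate $e$ along the paths reset the mark to $0$. The particles with mark $1$ form the required system.

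The coalescing system has intensity at most $(\pi r)^{-1/2}$ at time $r$ [SSS, Proposition 2.7], and the future path of each particle is Brownian. So the expected number of rate-$d$ Poisson points before time $s$, on paths that lie in $I$ at time $t\ge s$, is at most $d|I|\int_0^s(\pi r)^{-1/2}dr$. Hence, for any initial law $M$ and $e,e'\in\{0,d\}$,
$$\big\|MP_s^eP_{t-s}^{e'}-MP_t^{e'}\big\|_I\le2d|I|\sqrt s . \tag{9.1}$$

Add auxiliary coalescing paths with mark $0$, started at $\pm R$. Paths started outside $[-R,R]$ cannot cross them. Therefore, for $r\le t$,
$$\|MP^e_r-M'P^e_r\|_I\le\|M-M'\|_{[-R,R]}+\varepsilon_{I,t}(R), \tag{9.2}$$
where $\varepsilon_{I,t}(R)\to0$ as $R\to\infty$, uniformly in $M$, $M'$ and $r$.

Let $Q$ be an entrance law for $P^e$. For $s'<s\le t$, (9.1) with $M=Q_{s'}$ gives
$$\big\|Q_sP^{e'}_{t-s}-Q_{s'}P^{e'}_{t-s'}\big\|_I\le2d|I|\sqrt s .$$
So $Q'_t=\lim_{s\downarrow0}Q_sP^{e'}_{t-s}$ exists in every $\|\cdot\|_I$. Taking $s=t$ gives $\|Q_t-Q_t'\|_I\le2d|I|\sqrt t$. By (9.2), $Q'$ is an entrance law for $P^{e'}$. The map $Q\mapsto Q'$ is affine.

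Apply the same construction to $Q'$ with $e$ and $e'$ exchanged, and call the result $Q''$. Both $Q$ and $Q''$ are entrance laws for $P^e$, and $\|Q_s-Q''_s\|_{[-R,R]}\le8dR\sqrt s$. Apply (9.2) with $r=t-s$, then let $s\downarrow0$ and $R\to\infty$. This gives $Q''_t=Q_t$, so the two maps are mutually inverse. ∎

## References

[AT] S. Athreya, R. Tribe, Uniqueness for a class of one-dimensional stochastic PDEs using moment duality, *Ann. Probab.* 28 (2000).

[BMS] C. Barnes, L. Mytnik, Z. Sun, On the coming down from infinity of coalescing Brownian motions, *Ann. Probab.* 52 (2024); arXiv:2211.15298.

[D] E. B. Dynkin, Sufficient statistics and extreme points, *Ann. Probab.* 6 (1978).

[DKZ] G. Da Prato, S. Kwapień, J. Zabczyk, Regularity of solutions of linear stochastic equations in Hilbert spaces, *Stochastics* 23 (1987).

[HOV] M. Hammer, M. Ortgiese, F. Völlering, Entrance laws for annihilating Brownian motions and the continuous-space voter model, arXiv:1801.06197.

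[HS] H. Hou, Z. Sun, On the subcritical self-catalytic branching Brownian motions, arXiv:2501.16739.

[LG] J.-F. Le Gall, A probabilistic approach to the trace at the boundary for solutions of a semilinear parabolic partial differential equation, *J. Appl. Math. Stochastic Anal.* 9 (1996).

[MV] M. Marcus, L. Véron, Initial trace of positive solutions of some nonlinear parabolic equations, *Comm. Partial Differential Equations* 24 (1999).

[S88] T. Shiga, Stepping stone models in population genetics and population dynamics, in *Stochastic Processes in Physics and Engineering*, Reidel, 1988.

[S94] T. Shiga, Two contrasting properties of solutions for one-dimensional stochastic partial differential equations, *Canad. J. Math.* 46 (1994).

[SSS] E. Schertzer, R. Sun, J. Swart, The Brownian web, the Brownian net, and their universality, in *Advances in Disordered Systems, Random Processes and Some Applications*, Cambridge University Press, 2017.

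[T] R. Tribe, Large time behavior of interface solutions to the heat equation with Fisher–Wright white noise, *Probab. Theory Related Fields* 102 (1995).

[TZ] R. Tribe, O. Zaboronski, Entrance laws for coalescing and annihilating Brownian motions, arXiv:2602.16509.
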